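\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\cu}{\check u}
\newcommand{\cbu}{\check{\boldsymbol{u}}}
\newcommand{\vac}{\varnothing}
\newcommand{\sq}{\square}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\tN}{\tilde N}
\newcommand{\tP}{\tilde P}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
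\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Garsia--Haiman--Tesler identity\\ for trinion vertex operators with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgine, Cassia and Stoyan proposed a Garsia--Haiman--Tesler (GHT) identity for generalized Macdonald functions of level $r$. It compares two vertex operators of the quantum toroidal $\gl(1)$ algebra built on the $T_r$ web. It was derived from a conjecture, and it requires the weights to lie on an $r$-dimensional locus where all instanton sums terminate. We prove the GHT identity on the whole $r(r+3)/2$-dimensional space of weights, as an identity of series in the K\"ahler parameters, with an explicit product as the constant of proportionality. The identity extends to any two levels $m\leq r$. We also prove a Macdonald--Koornwinder duality for these levels and weights. Together, the two results show that the $T_r$ amplitude with two excited sets of legs does not depend on the preferred direction.
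\end{abstract}

\tableofcontents

\section{Introduction}
Generalized Macdonald functions (GMP) of level $r$ are the eigenfunctions of the generator $x_0^+$ of the quantum toroidal $\gl(1)$ algebra on a tensor product of $r$ Fock spaces \cite{AFHKSY}. They form the basis in which the five-dimensional AGT correspondence holds term by term. This was established by Fukuda, Ohkubo and Shiraishi \cite{FOS}, who showed that the matrix elements of the Mukad\'e operator in this basis are Nekrasov factors.

At level one, an identity of Garsia, Haiman and Tesler \cite{GHT} turns a Macdonald function into a plethystic exponential by means of the nabla operator (see also \cite{CNO}). Bourgine, Cassia and Stoyan \cite{BCS} recognized it as a relation between the two vertex operators of Awata, Feigin and Shiraishi (AFS) \cite{AFS}. They glued AFS operators along the trinion web $T_r$ to obtain higher vertex operators $\Phi_\bl$ and $\Phi^\ast_\bl$, and they proposed the level $r$ identity
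\[
 \sV\,\tP_\bl=W_\bl,\qquad \sV\sim\nabla\,\Phi^\ast_\vac\,\nabla,\qquad W_\bl\sim\Phi_\bl\cdot1 .
\]
Their statement \cite[Proposition 4.8]{BCS} is conditional on \cite[Conjecture 3.1]{BCS}. It is also very special. Each vertex operator depends on $r(r+3)/2$ weights, and only $r$ of them are left free. The internal weights are set to critical values, so that $\Phi_\vac^\ast$ reduces to a single exponential and $W_\bl$ to a finite sum, and the two framing operators are given the same weights. For general weights, both sides are infinite instanton sums for the quiver $U(1)\times U(2)\times\cdots\times U(r-1)$, and no relation between them was proposed. In this paper we prove that relation.

\paragraph{Main results.}
Our first result, Theorem~\ref{thm:GHT}, is the GHT identity for arbitrary weights,
\begin{equation}\label{eq:intro}
 \nabla(\bu)\,\Phi^\ast\,\nabla(\bv)\,J_\bl(X|\bv)=\Omega\;\Phi_\bl\cdot 1 .
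\end{equation}
Here $J_\bl$ is a normalized GMP, $\Phi^\ast$ is the vacuum component of the dual vertex operator, and the horizontal weights $\bu$, the vertical weights $\bv$ and all internal weights of $\Phi_\bl$ are independent. The weights of $\Phi^\ast$ are obtained from those of $\Phi_\bl$ by the invertible monomial transformation \eqref{eq:s}, and $\Omega$ is the infinite product \eqref{eq:Omega}. The levels of $\bv$ and $\bu$ need not agree: the theorem maps GMP of level $m$ to Whittaker vectors of any level $r\geq m$. Both sides are formal series in two of the three families of K\"ahler parameters, and the third family may be specialized freely. One such specialization, Corollary~\ref{cor:critical}, contains the identity and the conjecture of \cite{BCS}.

Our second result, Theorem~\ref{thm:duality}, is a Macdonald--Koornwinder duality for the same weights. The coefficient of $J_\bmu(X|\bu)$ in $\Phi_\bl\cdot1$, suitably normalized, is invariant under the exchange of $(\bl,\bv)$ with $(\bmu,\bu)$ and a reflection of the web. For $m=r=1$ this is the symmetry of \cite[Ch.~VI, (6.6)]{Macdonald}.

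The web $T_r$ has three sets of $r$ parallel legs. In \eqref{eq:intro}, two of them carry arbitrary states and the third carries the vacuum. We show in Section~\ref{sec:discussion} that this determines the whole operator $\Phi_\bl$, and that the identity is false if the vacuum is simply replaced by a GMP.

\paragraph{Earlier work.}
The two theorems say that an open amplitude of the refined topological vertex is the same for the three choices of preferred direction. Independence of the preferred direction was proposed in \cite{IKV} and studied in \cite{AK}. For closed amplitudes it is understood through K-theoretic Donaldson--Thomas theory \cite{NO,Arbesfeld}. The role of GMP for open amplitudes was found in \cite{MZ}, and \cite{FOS} treats a ladder with two \emph{opposite} sets of excited legs. The relation of $T_r$ amplitudes to conformal blocks is studied in \cite{CPT}, and factorized screening averages of GMP were recently obtained in \cite{YCWZ}. To our knowledge, the case of two \emph{adjacent} sets of legs with general weights is new.

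We use two external results: the theorem of \cite{FOS}, and the Pieri rules deduced from it in \cite{BCS}. The comparison of $\sV\tP_\bl$ and $W_\bl$ through their algebraic relations is taken from \cite{BCS}, where it reduces the identity to $\bl=\vac$. We run the induction in the other variable. This reduces the identity to its constant terms, which can be computed for all weights by cutting $\Phi^\ast$ into degenerate Mukad\'e operators.

\paragraph{Organization.}
Section~\ref{sec:VO} gives one formula for all the vertex operators that we need, and derives their intertwining and gluing properties. Section~\ref{sec:GMP} recalls the properties of GMP and computes the limits of the Mukad\'e operator. The GHT identity and the duality are proved in Section~\ref{sec:GHT}. Appendix~\ref{app:A} collects formulas for the Nekrasov factor and checks convergence, and Appendix~\ref{app:B} compares our conventions with those of \cite{BCS}.

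\paragraph{Partitions.}
Let $q_1,q_2$ be indeterminates, $q_3=(q_1q_2)^{-1}$ and $M=(1-q_1)(1-q_2)$. A multi-partition $\bl=(\lambda^{(1)},\dots,\lambda^{(d)})$ always comes with weights $(v_1,\dots,v_d)$, and we allow $d=0$. The box $(i,j)$ of $\lambda^{(\alpha)}$ has content $\chi_\sq=v_\alpha q_1^{i-1}q_2^{j-1}$, \emph{weight included}. The sets of addable and removable boxes are $A(\bl)$ and $R(\bl)$, and
\[
 \xi_\bl=\sum_\alpha v_\alpha-M\sum_{\sq\in\bl}\chi_\sq
 =\sum_{\sq\in A(\bl)}\chi_\sq-q_3^{-1}\sum_{\sq\in R(\bl)}\chi_\sq .
\]

\paragraph{Plethystic notation.}
We write $\E[Z]=\exp\big(\sum_{k>0}p_k(Z)/k\big)$. The parameters $q_i$, the weights and the variable $z$ are single letters, and $Z^\vee$ is obtained by inverting all letters. The ring of symmetric functions in the alphabets $X_1,\dots,X_n$ is $\Lambda_n$, and $\hat\Lambda_n$ is its completion by degree. The operator $\CT_\alpha[Z]$ replaces $X_\alpha$ by $X_\alpha+Z$, so that
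\begin{equation}\label{eq:NO}
 \CT_\alpha[Z]\,\E[X_\alpha Z']=\E[ZZ']\,\E[X_\alpha Z']\,\CT_\alpha[Z].
\end{equation}

\paragraph{Useful functions.}
We set
\begin{gather*}
 \CY_\bl(z)=\E[-\xi_\bl/z]=\frac{\prod_{\sq\in A(\bl)}(1-\chi_\sq/z)}{\prod_{\sq\in R(\bl)}(1-\chi_\sq/(q_3z))},\\
 r_\bl(\sq)=\Res_{z=\chi_\sq}\frac{1}{z\CY_\bl(z)},\qquad
 r^\ast_\bl(\sq)=\Res_{z=\chi_\sq}\frac{\CY_\bl(z/q_3)}{z},
\end{gather*}
for $\sq\in A(\bl)$ and $\sq\in R(\bl)$ respectively. For independent weights these residues are nonzero. If $\bl$ and $\bmu$ have weights $\bv$ and $\bw$, we put $\CN(\bl,\bmu)=\prod_{\alpha,\beta}\tN_{\lambda^{(\alpha)},\mu^{(\beta)}}(v_\alpha/w_\beta)$, with the Nekrasov factor $\tN$ of Appendix~\ref{app:A}.

\paragraph{Series.}
All weights are Laurent monomials in finitely many indeterminates, and each indeterminate is given an integer degree. The order of a Laurent polynomial over $\mathbb{Q}(q_1,q_2)$ is the lowest degree of its monomials. This defines a valuation $\ord$ on rational functions, and our coefficient field $\BK$ is the completion. A sum converges when the order of its terms tends to infinity, and it may then be rearranged freely. Operators are regarded as matrices in the basis of products of power sums, and convergence is entrywise.

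\section{Vertex operators}\label{sec:VO}
\subsection{Horizontal representations}
Put $Y_\alpha=X_\alpha+(1-q_3)\sum_{\beta<\alpha}X_\beta$. The Drinfeld current acts on $\Lambda_n$ by
\begin{equation}\label{eq:current}
 x^+_\bu(z)=\sum_k x^+_kz^{-k}=\sum_{\alpha=1}^n u_\alpha(z)\,\eta_\alpha(z),\qquad
 \eta_\alpha(z)=\E[zY_\alpha]\,\CT_\alpha[-M/z].
\end{equation}
Each $u_\alpha(z)$ is a weight times an integer power of $-z$; this power records the second level of the $\alpha$-th Fock space. The representation of levels $(n,0)$ has constant $u_\alpha(z)=u_\alpha$. The modes $x_k^+$ are homogeneous, so they also act on $\hat\Lambda_n$. The Heisenberg generators $a_{-1}$ and $a_1$ are proportional to
\[
 e=\sum_\alpha p_1(X_\alpha),\qquad f=\sum_\alpha q_3^{\alpha-1}\frac{\partial}{\partial p_1(X_\alpha)},
\]
and \eqref{eq:current} gives
\begin{equation}\label{eq:comm}
 [x_k^+,e]=-Mx^+_{k-1},\qquad [f,x_k^+]=x^+_{k+1}.
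\end{equation}

\subsection{Higher vertex operators}
\begin{definition}
A \emph{diagram} $\sD$ of height $n$ consists of rows $\bw_0,\dots,\bw_n$, each a possibly empty list of independent weights, and of \emph{outgoing weights} $u_1(z),\dots,u_n(z)$. Let $d_\alpha$ be the number of weights in $\bw_\alpha$ and $\pi_\alpha$ their product. The \emph{incoming weights} are
\begin{equation}\label{eq:incoming}
 \cu_\alpha(z)=u_\alpha(z)\,(-z)^{d_{\alpha-1}-d_\alpha}\,q_3^{d_\alpha}\,\pi_\alpha/\pi_{\alpha-1}.
\end{equation}
For multi-partitions $\bnu_0,\dots,\bnu_n$ with weights $\bw_0,\dots,\bw_n$, write $\xi_\alpha=\xi_{\bnu_\alpha}$ and
\begin{align}
 \Gamma(\bnu)&=\E\Big[\frac1M\sum_{\alpha=1}^nX_\alpha(q_3\xi_\alpha-\xi_{\alpha-1})\Big]\prod_{\alpha=1}^n\CT_\alpha\big[q_3^{-1}(\xi_{\alpha-1}-\xi_\alpha)^\vee\big],\label{eq:Gamma}\\
 \wt(\bnu)&=\prod_{\alpha=1}^n\frac{\prod_{\sq\in\bnu_{\alpha-1}}u_\alpha(\chi_\sq)}{\prod_{\sq\in\bnu_\alpha}u_\alpha(\chi_\sq)}\,\frac{\CN(\bnu_{\alpha-1},\bnu_\alpha)}{\CN(\bnu_\alpha,\bnu_\alpha)}.\label{eq:wt}
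\end{align}
The vertex operator of $\sD$ is
\begin{equation}\label{eq:Phi}
 \Phi^\sD_\bl=\sum_{\bnu_1,\dots,\bnu_{n-1}}\wt(\bnu)\,\Gamma(\bnu):\Lambda_n\to\hat\Lambda_n,\qquad \bnu_0=\bl,\quad\bnu_n=\vac .
\end{equation}
The diagram is \emph{convergent} if $\ord\wt(\bnu)\to\infty$ in this sum for every $\bl$.
\end{definition}

The order of a given entry of $\Gamma(\bnu)$ is bounded below, so \eqref{eq:Phi} converges for a convergent diagram. The formula is the normal-ordered form of a network of AFS operators. Up to normalization, row lengths $(r,r-1,\dots,0)$ give the operator $\Phi_\bl$ of \cite{BCS}, row lengths $(0,1,\dots,r)$ give $\Phi^\ast_\vac$, and row lengths $(1,\dots,1)$ give the Mukad\'e operator (Appendix~\ref{app:B}).

The next relation is the intertwining property for $x^+(z)$. We include the proof, which is the usual cancellation of poles \cite{AFS,Nekrasov}. Let $\delta(z)=\sum_{k\in\mathbb{Z}}z^k$.

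\begin{proposition}\label{prop:intertwine}
For a convergent diagram,
\begin{equation}\label{eq:intertwine}
 x^+_\bu(z)\,\Phi^\sD_\bl-\E\big[(1-q_3^{-1})z\xi_\bl^\vee\big]\,\Phi^\sD_\bl\,x^+_{\cbu}(z)
 =\sum_{\sq\in A(\bl)}\delta(\chi_\sq/z)\,r_\bl(\sq)\,\Phi^\sD_{\bl+\sq},
\end{equation}
and
\begin{equation}\label{eq:fPhi}
 -Mf\,\Phi^\sD_\bl\cdot1=\Big(\xi_\bl-q_3^n\sum_{w\in\bw_n}w\Big)\Phi^\sD_\bl\cdot1 .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:fPhi} holds term by term, because $\sum_\alpha q_3^{\alpha-1}(q_3\xi_\alpha-\xi_{\alpha-1})=q_3^n\xi_n-\xi_0$.

Fix $\bnu$, write $\CY_\alpha=\CY_{\bnu_\alpha}$, and let $O_\alpha(z;\bnu)=\E[zY_\alpha]\,\Gamma(\bnu)\,\CT_\alpha[-M/z]$. The entries of this operator are Laurent polynomials in $z$. By \eqref{eq:NO},
\begin{align*}
 \eta_\alpha(z)\Gamma(\bnu)&=\E\big[(\xi_{\alpha-1}-q_3\xi_\alpha)/z\big]\,O_\alpha(z;\bnu),\\
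 \Gamma(\bnu)\eta_\alpha(z)&=\E\big[z\big(\xi_{\alpha-1}^\vee-q_3^{-1}\xi_\alpha^\vee-(1-q_3^{-1})\xi_0^\vee\big)\big]\,O_\alpha(z;\bnu).
\end{align*}
Let $[\cdot]_+$ and $[\cdot]_-$ denote the expansions at $z=\infty$ and $z=0$, and put $G_\alpha(z)=\CY_\alpha(z/q_3)/\CY_{\alpha-1}(z)$. We have $\E[-z\xi_\alpha^\vee]=(-z)^{d_\alpha}\pi_\alpha^{-1}[\CY_\alpha(z)]_-$. With \eqref{eq:incoming}, the contribution of $(\alpha,\bnu)$ to the left side of \eqref{eq:intertwine} is therefore $\wt(\bnu)\,u_\alpha(z)\big([G_\alpha]_+-[G_\alpha]_-\big)O_\alpha(z;\bnu)$. The nonzero poles of $G_\alpha$ are simple, and this contribution equals $\wt(\bnu)$ times
\begin{multline}\label{eq:poles}
 \sum_{\sq\in A(\bnu_{\alpha-1})}\delta(\chi_\sq/z)\,u_\alpha(\chi_\sq)\,r_{\bnu_{\alpha-1}}(\sq)\,\CY_\alpha(\chi_\sq/q_3)\,O_\alpha(\chi_\sq;\bnu)\\
 +\sum_{\sq\in R(\bnu_\alpha)}\delta(\chi_\sq/z)\,u_\alpha(\chi_\sq)\,\frac{r^\ast_{\bnu_\alpha}(\sq)}{\CY_{\alpha-1}(\chi_\sq)}\,O_\alpha(\chi_\sq;\bnu).
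\end{multline}
The orders of the scalar factors in \eqref{eq:poles} depend only on the degrees of the weights, so the sum over $\bnu$ still converges.

Let $0<\alpha<n$, and let $\bnu'$ be obtained by adding a box of content $\chi$ to $\bnu_\alpha$. Since $Y_{\alpha+1}-Y_\alpha=X_{\alpha+1}-q_3X_\alpha$ and $M^\vee=q_3M$, we have $O_{\alpha+1}(\chi;\bnu)=O_\alpha(\chi;\bnu')$. By \eqref{eq:var} and \eqref{eq:vardiag},
\[
 \frac{\wt(\bnu')}{\wt(\bnu)}=-\frac{u_{\alpha+1}(\chi)}{u_\alpha(\chi)}\,\CY_{\alpha-1}(\chi)\,\CY_{\alpha+1}(\chi/q_3)\,\frac{r_{\bnu_\alpha}(\sq)}{r^\ast_{\bnu_\alpha+\sq}(\sq)} .
\]
So the term of this box in the first sum of \eqref{eq:poles} for $(\alpha+1,\bnu)$ cancels its term in the second sum for $(\alpha,\bnu')$. As $\bnu_n=\vac$ has no removable box, only the first sum for $\alpha=1$ remains. There, $O_1(\chi_\sq;\bnu)$ and $u_1(\chi_\sq)\CY_1(\chi_\sq/q_3)\wt(\bnu)$ are the operator $\Gamma$ and the coefficient $\wt$ with $\bl$ replaced by $\bl+\sq$. This is the right side of \eqref{eq:intertwine}.
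\end{proof}

\subsection{Gluing}
\begin{lemma}\label{lem:glue}
Let $\sD^1,\dots,\sD^p$ be convergent diagrams of height $n$, such that the incoming weights of $\sD^i$ are the outgoing weights of $\sD^{i+1}$. Assume that, for $i<j$, each weight in row $\alpha$ of $\sD^j$ has larger degree than each weight in rows $\alpha-1,\alpha,\alpha+1$ of $\sD^i$. Let $\sD$ be the diagram whose rows are the unions of the rows of the $\sD^i$, with the outgoing weights of $\sD^1$. Then $\sD$ has the incoming weights of $\sD^p$, and
\begin{equation}\label{eq:glue}
 \Phi^{\sD^1}_\vac\cdots\Phi^{\sD^p}_\vac=K\,\Phi^\sD_\vac,\qquad
 K=\prod_{i<j}\E\Big[\frac1M\sum_{\alpha=1}^n(\xi^i_{\alpha-1}-\xi^i_\alpha)^\vee(\xi^j_\alpha-q_3^{-1}\xi^j_{\alpha-1})\Big],
\end{equation}
where the characters $\xi^i_\alpha$ of the rows of $\sD^i$ are taken at empty partitions. On the left, the sum over all partitions and all intermediate basis vectors converges.
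\end{lemma}

\begin{proof}
The ratio $\rho_\alpha(z)=u_\alpha(z)/\cu_\alpha(z)$ is multiplicative under union of rows, which gives the first claim.

Fix the input and output basis vectors. A power sum $p_k(X_\alpha)$ in an intermediate vector may come from the input or survive to the output; all such factors together change the order by a bounded amount. Otherwise it is created by $\sD^j$ and removed by $\sD^i$ with $i<j$, and by the hypothesis it contributes at least $k$ to the order. Since each $\sD^i$ is convergent, the whole sum converges.

We may thus fix the partitions and apply \eqref{eq:NO}. This gives the operator $\Gamma$ of $\sD$, multiplied by the expression for $K$ with the actual characters $\xi^i_\alpha$. Expand the exponent for a pair $i<j$ into its four terms and use \eqref{eq:contract}. Relative to empty partitions, this pair contributes
\[
 \prod_{\alpha=1}^n\frac{\CN(\bnu^i_{\alpha-1},\bnu^j_\alpha)\,\CN(\bnu^j_{\alpha-1},\bnu^i_\alpha)}{\CN(\bnu^j_{\alpha-1},\bnu^i_{\alpha-1})\,\CN(\bnu^i_\alpha,\bnu^j_\alpha)}
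\]
and, for each box of content $\chi$ in $\bnu^j_\alpha$, the monomial
\[
 \frac{(-\chi)^{d_{\alpha-1}}}{\pi_{\alpha-1}}\cdot\frac{\pi_\alpha}{(-\chi)^{d_\alpha}}\cdot\frac{\pi_\alpha}{(-\chi/q_3)^{d_\alpha}}\cdot\frac{(-\chi/q_3)^{d_{\alpha+1}}}{\pi_{\alpha+1}}=\frac{\rho_{\alpha+1}(\chi)}{\rho_\alpha(\chi)},
\]
where $d$, $\pi$ and $\rho$ refer to $\sD^i$. The partitions in rows $0$ and $n$ are empty, so the Nekrasov factors above are exactly the factors of \eqref{eq:wt} for $\sD$ that involve both $\sD^i$ and $\sD^j$. The product of the monomials over $i<j$ replaces the outgoing weights of $\sD^j$ in \eqref{eq:wt} by those of $\sD^1$.
\end{proof}

\section{Generalized Macdonald functions}\label{sec:GMP}
\subsection{Pieri rules and framing operator}
Take constant weights $\bu$ in \eqref{eq:current}. Let $\bx^{(\alpha)}=X_\alpha/(1-q_1)$ and $\varepsilon_\vac=q_1/(1-q_1)$, and let $P_\lambda$ be the Macdonald function with $(q,t)=(q_2,q_1^{-1})$. The spherical GMP $\tP_\bl(X|\bu)$ is the eigenfunction of $x_0^+$ with leading term $\prod_\alpha P_{\lambda^{(\alpha)}}(\bx^{(\alpha)})/P_{\lambda^{(\alpha)}}(\varepsilon_\vac)$. Its other terms arise by moving degree to alphabets of smaller index. We use the basis
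\begin{equation}\label{eq:J}
 J_\bl(X|\bu)=q_1^{|\bl|}\prod_{\alpha<\beta}\tN_{\lambda^{(\alpha)},\lambda^{(\beta)}}(u_\alpha/u_\beta)\;\tP_\bl(X|\bu),\qquad x_0^+J_\bl=\xi_\bl J_\bl .
\end{equation}
By \eqref{eq:var}, the Pieri rules of \cite[Section 3.2.1 and Proposition D.1]{BCS} read
\begin{equation}\label{eq:Pieri}
 e\,J_\bl=\sum_{\sq\in A(\bl)}r_\bl(\sq)J_{\bl+\sq},\qquad
 f\,J_\bl=\frac1{q_3M}\sum_{\sq\in R(\bl)}r^\ast_\bl(\sq)J_{\bl-\sq}.
\end{equation}
We define the framing operator with a sign, $\nabla(\bu)J_\bl=\prod_{\sq\in\bl}(-\chi_\sq)\,J_\bl$. Since $\xi_{\bl+\sq}=\xi_\bl-M\chi_\sq$, equations \eqref{eq:comm} at $k=0$ and \eqref{eq:Pieri} give
\begin{equation}\label{eq:nabla}
 x^+_{-1}\nabla=-\nabla e,\qquad \nabla x_1^+=Mf\,\nabla .
\end{equation}

On functions independent of $X_n$, the operator $x_0^+$ is the sum of $u_n$ and the operator of level $n-1$. It also preserves the ideal of functions that vanish at $X_1=0$, and on the quotient it is the sum of $u_1$ and the operator of level $n-1$. The triangular form of $\tP_\bl$ then gives, for an $(n-1)$-tuple $\bmu$,
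\begin{equation}\label{eq:restrict}
\begin{aligned}
 J_{(\bmu,\vac)}&=\prod_{\sq\in\bmu}(1-q_3u_n/\chi_\sq)\;J_\bmu(X_1,\dots,X_{n-1}|u_1,\dots,u_{n-1}),\\
 J_{(\vac,\bmu)}\big|_{X_1=0}&=\prod_{\sq\in\bmu}(1-u_1/\chi_\sq)\;J_\bmu(X_2,\dots,X_n|u_2,\dots,u_n),
\end{aligned}
\end{equation}
and $J_\bl|_{X_1=0}=0$ if $\lambda^{(1)}\neq\vac$.

\subsection{Mukad\'e operator}
We quote the main theorem of \cite{FOS}, in the form given in \cite[Theorem D.1]{BCS}. The translation is in Appendix~\ref{app:B}.

\begin{theorem}[Fukuda--Ohkubo--Shiraishi]\label{thm:FOS}
Let $\sD$ have rows $(w_0),\dots,(w_n)$ and constant outgoing weights $\bu$, so that $\cu_\alpha=q_3u_\alpha w_\alpha/w_{\alpha-1}$. Then, as series in the ratios $u_{\alpha+1}/u_\alpha$,
\begin{equation}\label{eq:FOS}
 \Phi^\sD_\vac\,J_\bmu(X|\cbu)=c\sum_\bl(q_3w_0)^{|\bl|-|\bmu|}\,\frac{\CN(\bmu,\bl)}{\CN(\bl,\bl)}\,J_\bl(X|\bu),
\end{equation}
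where $\bmu$ and $\bl$ have weights $\cbu$ and $\bu$, and $c$ is the constant term of $\Phi^\sD_\vac\cdot1$.
\end{theorem}

The constant is
\begin{equation}\label{eq:c}
 c=\E\Big[\frac1M\sum_{\alpha<\beta}(u_\beta-\cu_\beta)\big(\cu_\alpha^{-1}-q_3^{-1}u_\alpha^{-1}\big)\Big].
\end{equation}
Indeed, $c=1$ for $n=1$. Apply this case to the diagram with rows $(1/(q_3u_\alpha))$, $(1/(q_3\cu_\alpha))$ and outgoing weight $w_\alpha$, whose incoming weight is $w_{\alpha-1}$. It shows that the $\alpha$-th factor of \eqref{eq:wt} is a matrix element of $\E[X(\cu_\alpha^{-1}-q_3^{-1}u_\alpha^{-1})/M]\,\CT[u_\alpha-\cu_\alpha]$ in the level one basis. So $c$ is the vacuum matrix element of the product of these $n$ operators, with $\alpha=1$ acting first, and \eqref{eq:NO} gives \eqref{eq:c}.

We need the limits in which the last or the first row disappears.

\begin{proposition}\label{prop:limits}
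(i) Suppose that the last row in Theorem~\ref{thm:FOS} is empty. Then \eqref{eq:FOS} holds for $(n-1)$-tuples $\bmu$ and the functions $J_\bmu(X_1,\dots,X_{n-1}|\cu_1,\dots,\cu_{n-1})$, with $\cu_n=0$ in \eqref{eq:c}.

(ii) Let $\sD$ have rows $(\,),(w_1),\dots,(w_n)$ and outgoing weights $(y,-u_2/z,\dots,-u_n/z)$. Put $\cu_1=q_3yw_1$ and $\cu_\alpha=q_3u_\alpha w_\alpha/w_{\alpha-1}$ for $\alpha>1$. Then
\begin{equation}\label{eq:limit}
 \Big(\Phi^\sD_\vac\,\nabla J_\bmu(X|\cbu)\Big)\Big|_{X_1=0}=c\sum_\bl y^{|\bmu|-|\bl|}\,\frac{\CN(\bmu,\bl)}{\CN(\bl,\bl)}\,\nabla J_\bl(X_2,\dots,X_n|u_2,\dots,u_n),
\end{equation}
where $c$ is given by \eqref{eq:c} with $u_1^{-1}=0$. If $n\geq2$ and the last row is empty as well, the same formula holds for $(n-1)$-tuples $\bmu$, with $\cu_n=0$ in \eqref{eq:c}.
\end{proposition}

\begin{proof}
(i) Apply \eqref{eq:FOS} to $(\bmu,\vac)$. By \eqref{eq:restrict}, the input does not depend on $X_n$, so $\CT_n$ acts trivially. Every term on both sides is then a polynomial in $w_n$, and we put $w_n=0$ at fixed $\bu$. The factors $1-q_3w_n/\chi_\sq$, $1-q_3\cu_n/\chi_\sq$ and $1-\cu_n/\chi_\sq$ produced by the last row and by the empty component of $(\bmu,\vac)$ all become $1$.

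(ii) Put $u_1=yw_0$ and $X_1=0$ in \eqref{eq:FOS}. The weights $\cbu$ do not depend on $w_0$. On the left, $w_0$ occurs only in the shift of $X_1$ by $1/(q_3w_0)$, and in the factor
\[
 (u_2/u_1)^{|\bnu_1|}\,\CN(\vac,\bnu_1)=\prod_{\sq\in\bnu_1}\frac{u_2}{y}\big(w_0^{-1}-\chi_\sq^{-1}\big).
\]
Both are polynomials in $w_0^{-1}$, and at $w_0^{-1}=0$ we obtain the operator of the diagram in (ii). On the right, only tuples $(\vac,\bl)$ survive. By \eqref{eq:var} and \eqref{eq:restrict}, the coefficient of $J_\bl(X_2,\dots,X_n)$ is
\[
 c\;\frac{\CN(\bmu,\bl)}{\CN(\bl,\bl)}\;\frac{\prod_{\sq\in\bmu}\big((q_3w_0)^{-1}-y/\chi_\sq\big)}{\prod_{\sq\in\bl}\big((q_3w_0)^{-1}-y/\chi_\sq\big)} .
\]
Clearing the last denominator and putting $w_0^{-1}=0$ gives \eqref{eq:limit}. For the final claim, apply the same argument to (i).
\end{proof}

Once denominators are cleared, each entry of these identities equates two sums of Laurent polynomials in which every monomial occurs finitely many times. The identities therefore hold in $\BK$ for any choice of degrees that makes the sums converge. In particular, \eqref{eq:c} holds when the diagram is convergent and all monomials in the exponent have positive degree.

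\section{GHT identity}\label{sec:GHT}
Fix $1\leq m\leq r$. Our indeterminates are
\[
 u_1,\dots,u_r,\qquad w_{a,b}\quad(0\leq a<b\leq r,\ b-a\leq m),
\]
and we write $v_b=w_{0,b}$ for $1\leq b\leq m$. The weights of the dual vertex operator are
\begin{equation}\label{eq:s}
 s_{b,a}=q_3^{a-b-1}\,\frac{w_{a-1,a}}{u_a}\prod_{c=a+1}^b\frac{w_{a-1,c}}{w_{a,c}}\qquad(1\leq a\leq b\leq r,\ b-a<m).
\end{equation}
The map $(u,w)\mapsto(u,s)$ is invertible, since $s_{b,a}$ determines $w_{a-1,b}$ by descending induction on $a$ and ascending induction on $b$. The three families of K\"ahler parameters are, for $a\geq1$,
\[
 A_{a,b}=\frac{w_{a-1,b}}{w_{a,b}}=\frac{q_3s_{b,a}}{s_{b-1,a}},\qquad
 B_{a,b}=\frac{w_{a,b}}{w_{a-1,b-1}},\qquad
 C_{a,b}=\frac{s_{b-1,a}}{s_{b,a+1}} .
\]
Choose $\theta\in\{0,1\}$ and set
\begin{equation}\label{eq:deg}
 \deg u_a=2a,\qquad \deg w_{a,b}=(1+\theta)b-\theta a .
\end{equation}
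Then $\deg s_{b,a}=\theta(b+1)-(1+\theta)a$, $\deg A_{a,b}=\theta$ and $\deg B_{a,b}=\deg C_{a,b}=1$. Thus we expand in all K\"ahler parameters when $\theta=1$, and only in the $B$'s and $C$'s when $\theta=0$.

Let $\sD$ be the diagram of height $r$ whose row $a$ is $(w_{a,b})_b$, and let $\sD^\ast$ be the diagram whose row $b$ is $(s_{b,a})_a$. Both have the constant outgoing weights $\bu$, and both are convergent (Appendix~\ref{app:A}). For $m=r$ they describe the web $T_r$, and for $m<r$ the web with one corner cut off. We define
\begin{equation}\label{eq:WV}
 W_\bl=\Phi^\sD_\bl\cdot1,\qquad \Phi^\ast=\Phi^{\sD^\ast}_\vac,\qquad \sV=\nabla(\bu)\,\Phi^\ast\,\nabla(\bv):\Lambda_m\to\hat\Lambda_r,
\end{equation}
where $\Lambda_m\subset\Lambda_r$ consists of the functions of $X_1,\dots,X_m$. Finally, let $\Omega=\E[(\omega-\omega^\ast)/M]$, with
\begin{equation}\label{eq:Omega}
\begin{aligned}
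 \omega&=\sum_{1\leq a\leq b<c\leq r}(w_{a,c}-w_{a-1,c})\big(w_{a-1,b}^{-1}-q_3^{-1}w_{a,b}^{-1}\big),\\
 \omega^\ast&=\sum_{1\leq a<c\leq b\leq r}\big(s_{b,a}-q_3^{-1}s_{b-1,a}\big)\big(s_{b-1,c}^{-1}-s_{b,c}^{-1}\big).
\end{aligned}
\end{equation}
Here a weight whose indices are out of range is read as zero, and so is its inverse. All monomials of $\omega$ and $\omega^\ast$ have positive degree.

\begin{theorem}[GHT identity]\label{thm:GHT}
Let $1\leq m\leq r$ and $\theta\in\{0,1\}$. For every $m$-tuple of partitions $\bl$,
\begin{equation}\label{eq:GHT}
 \sV\,J_\bl(X_1,\dots,X_m|\bv)=\Omega\,W_\bl(X_1,\dots,X_r).
\end{equation}
\end{theorem}

The proof occupies the next three subsections. Throughout, we put
\[
 \zeta_a=q_3^m\,u_a\,B_{a,a+1}\cdots B_{a,a+m}\quad(1\leq a\leq r-m),\qquad \zeta=\sum_{a=1}^{r-m}\zeta_a .
\]

\subsection{Whittaker vectors}
\begin{definition}
A family $G_\bl\in\hat\Lambda_r$, indexed by the multi-partitions with weights $\bv$, is a \emph{Whittaker family} of type $(\kappa,\kappa')\in\BK^2$ if, in the representation with weights $\bu$,
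\begin{equation}\label{eq:Whit}
 (x_0^+-\kappa)\,G_\bl=\sum_{\sq\in A(\bl)}r_\bl(\sq)\,G_{\bl+\sq},\qquad -Mf\,G_\bl=(\xi_\bl-\kappa')\,G_\bl .
\end{equation}
Its \emph{amplitudes} $F(\bl,\bmu)$ are defined by
\begin{equation}\label{eq:F}
 G_\bl=\sum_\bmu\frac{q_3^{|\bmu|}\,F(\bl,\bmu)}{\CN(\bmu,\bmu)}\,J_\bmu(X|\bu).
\end{equation}
\end{definition}

By \eqref{eq:J}, \eqref{eq:Pieri} and \eqref{eq:vardiag}, the conditions \eqref{eq:Whit} are equivalent to the symmetric system
\begin{equation}\label{eq:system}
\begin{aligned}
 \sum_{\sq\in A(\bl)}r_\bl(\sq)\,F(\bl+\sq,\bmu)&=(\xi_\bmu-\kappa)\,F(\bl,\bmu),\\
 \sum_{\sq\in A(\bmu)}r_\bmu(\sq)\,F(\bl,\bmu+\sq)&=(\xi_\bl-\kappa')\,F(\bl,\bmu).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rigid}
A solution of \eqref{eq:system} is determined by the values $F(\bl,\vac)$, and also by the values $F(\vac,\bmu)$. In particular, a Whittaker family of a given type is determined by its constant terms $G_\bl|_{X=0}$.
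\end{lemma}

\begin{proof}
By linearity and symmetry, it suffices to show that $F(\cdot,\bmu)=0$ implies $F(\cdot,\bmu+\sq)=0$ for all $\sq\in A(\bmu)$. The second equation gives $\sum_\sq r_\bmu(\sq)F(\cdot,\bmu+\sq)=0$. By the first equation, the summands are eigenfunctions of one linear operator acting on functions of $\bl$, with the distinct eigenvalues $\xi_\bmu-M\chi_\sq-\kappa$. So each summand vanishes, and $r_\bmu(\sq)\neq0$.
\end{proof}

\begin{proposition}\label{prop:W}
The vectors $W_\bl$ form a Whittaker family of type $(\zeta,0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:incoming}, the incoming weight $\cu_a(z)$ of $\sD$ is $\zeta_a$ for $a\leq r-m$, and a multiple of $z$ for $a>r-m$. Hence $x^+_{\cbu}(z)\cdot1$ is a power series in $z$ with constant term $\zeta$. Apply \eqref{eq:intertwine} to $1$ and take the coefficient of $z^0$ to get the first relation. The second is \eqref{eq:fPhi}, since row $r$ of $\sD$ is empty.
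\end{proof}

\subsection{The operator \texorpdfstring{$\sV$}{V}}
For $1\leq a\leq r$, let the \emph{column} $\sD^\ast_a$ be the diagram of height $r$ that keeps only the weights $s_{b,a}$ of $\sD^\ast$, with outgoing weights
\begin{equation}\label{eq:ua}
 u^{[a]}_b(z)=\begin{cases}u_b,&b\leq a,\\ -w_{a,b}/z,&a<b\leq a+m,\\ \zeta_{b-m},&b>a+m.\end{cases}
\end{equation}
We use the same formula for $a=0$. From \eqref{eq:s} we have
\[
 q_3u_as_{a,a}=w_{a-1,a},\qquad q_3w_{a,b}\frac{s_{b,a}}{s_{b-1,a}}=w_{a-1,b},\qquad \frac{w_{a,a+m}}{s_{a+m-1,a}}=\zeta_a .
\]
So the incoming weights of $\sD^\ast_a$ are $\bu^{[a-1]}$, and $\bu^{[r]}=\bu$. The columns are convergent (Appendix~\ref{app:A}). For $a<a'$ and $|b-b'|\leq1$, we have $\deg s_{b,a}-\deg s_{b',a'}\geq1$. Lemma~\ref{lem:glue} thus applies. It shows that $\sD^\ast$ has the incoming weights $\bu^{[0]}$, and that
\begin{equation}\label{eq:columns}
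 \Phi^{\sD^\ast_r}_\vac\cdots\Phi^{\sD^\ast_1}_\vac=\E[\omega^\ast/M]\;\Phi^\ast .
\end{equation}

\begin{proposition}\label{prop:V}
We have $(x_0^+-\zeta)\sV=\sV e$ and $-Mf\,\sV=\sV x_0^+$, where the operators to the right of $\sV$ act on $\Lambda_m$ with weights $\bv$. Hence the vectors $\sV J_\bl$ form a Whittaker family of type $(\zeta,0)$.
\end{proposition}

\begin{proof}
Row $0$ of $\sD^\ast$ is empty. For $g\in\Lambda_m$, equations \eqref{eq:intertwine} and \eqref{eq:ua} therefore give
\[
 x^+_\bu(z)\,\Phi^\ast g=\Phi^\ast\Big(-z^{-1}x^+_\bv(z)+\sum_{b>m}\zeta_{b-m}\,\E[zY_b]\Big)g .
\]
The coefficients of $z^0$ and $z^{-1}$ are $x_0^+\Phi^\ast=\Phi^\ast(\zeta-x^+_{-1})$ and $x_1^+\Phi^\ast=-\Phi^\ast x_0^+$. Multiply by the two framing operators, which commute with $x_0^+$, and use \eqref{eq:nabla}. The last claim follows from \eqref{eq:J} and \eqref{eq:Pieri}.
\end{proof}

\subsection{Proof of the GHT identity}
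By Propositions~\ref{prop:W} and \ref{prop:V} and Lemma~\ref{lem:rigid}, it is enough to compare the constant terms in \eqref{eq:GHT}. The operator $\nabla(\bu)$ does not change a constant term, so we compute the constant term of $\Phi^\ast\nabla(\bv)J_\bl$ from \eqref{eq:columns}.

The column $\sD^\ast_a$ involves only the alphabets $X_b$ with $a\leq b\leq\min(a+m,r)$. In particular, we may put $X_a=0$ as soon as this column has acted. On these alphabets, it is the operator of Proposition~\ref{prop:limits}(ii), with
\[
 y=u_a,\qquad (w_1,w_2,\dots)=(s_{a,a},s_{a+1,a},\dots),\qquad \cbu=\bw_{a-1},\qquad (u_2,u_3,\dots)=\bw_a,
\]
where $\bw_a$ is row $a$ of $\sD$. Its last row is empty exactly when $a\leq r-m$. Therefore, for $\bnu_{a-1}$ with weights $\bw_{a-1}$,
\begin{equation}\label{eq:step}
 \Big(\Phi^{\sD^\ast_a}_\vac\,\nabla J_{\bnu_{a-1}}\Big)\Big|_{X_a=0}
 =c_a\sum_{\bnu_a}u_a^{|\bnu_{a-1}|-|\bnu_a|}\,\frac{\CN(\bnu_{a-1},\bnu_a)}{\CN(\bnu_a,\bnu_a)}\,\nabla J_{\bnu_a},
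\end{equation}
where $\bnu_a$ has weights $\bw_a$ and $J_{\bnu_a}$ is a function of $X_{a+1},X_{a+2},\dots$. By \eqref{eq:c}, $c_a$ is the part of $\E[\omega/M]$ with the given value of $a$.

By Lemma~\ref{lem:glue}, we may first fix the degrees of the intermediate vectors and sum over the partitions of each column. We may then pass to the GMP basis in each of these finite-dimensional intermediate spaces, and sum over the degrees last. Applying \eqref{eq:step} for $a=1,\dots,r$, with $\bnu_0=\bl$, gives
\[
 \E[\omega^\ast/M]\,\big(\sV J_\bl\big)\big|_{X=0}
 =\E[\omega/M]\sum_{\bnu_1,\dots,\bnu_{r-1}}\prod_{a=1}^ru_a^{|\bnu_{a-1}|-|\bnu_a|}\,\frac{\CN(\bnu_{a-1},\bnu_a)}{\CN(\bnu_a,\bnu_a)} .
\]
The summand is the coefficient \eqref{eq:wt} of the diagram $\sD$, so the sum is $W_\bl|_{X=0}$. This proves Theorem~\ref{thm:GHT}.\qed

\paragraph{Example.}
Let $m=r=2$, $\bl=\vac$ and $w=w_{1,2}$. Then
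\begin{gather*}
 s_{1,1}=\frac{v_1}{q_3u_1},\qquad s_{2,1}=\frac{v_1v_2}{q_3^2u_1w},\qquad s_{2,2}=\frac{w}{q_3u_2},\\
 \Omega=\E\Big[\frac1M\Big(1-\frac{v_2}{w}\Big)\Big(\frac{w}{v_1}-\frac{u_2v_1}{q_3u_1w}\Big)\Big].
\end{gather*}
The theorem states that $\nabla(\bu)\Phi^\ast\cdot1=\Omega W_\vac$, where
\begin{align*}
 W_\vac&=\sum_\nu\Big(\frac{u_2}{u_1}\Big)^{|\nu|}\frac{\prod_{i=1,2}\prod_{\sq\in\nu}(1-v_i/\chi_\sq)}{\tN_{\nu,\nu}(1)}\,\E\Big[\frac{X_1(q_3\xi_\nu-v_1-v_2)-X_2\xi_\nu}{M}\Big],\\
 \Phi^\ast\cdot1&=\sum_\nu\Big(\frac{u_2}{u_1}\Big)^{|\nu|}\frac{\prod_{i=1,2}\prod_{\sq\in\nu}(1-q_3s_{2,i}/\chi_\sq)}{\tN_{\nu,\nu}(1)}\,\E\Big[\frac{q_3X_1\xi_\nu+X_2(q_3s_{2,1}+q_3s_{2,2}-\xi_\nu)}{M}\Big],
\end{align*}
and $\nu$ has weight $w$ in the first sum and $s_{1,1}$ in the second. This can be checked by hand in degree one. Put $g=w+u_2v_1v_2/(q_3u_1w)$. The cancellation of poles in \eqref{eq:poles} shows that the averages of $\xi_\nu$ in the two sums are
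\[
 \frac{u_2(v_1+v_2)-q_3u_1g}{u_2-q_3u_1}\qquad\text{and}\qquad\frac{g-v_1-v_2}{u_2-q_3u_1}.
\]
With $\nabla(\bu)p_1(X_b)=-u_b\,p_1(Y_b)$, the coefficients of $p_1(X_1)$ and $p_1(X_2)$ agree.

\subsection{Critical values}
Take $\theta=0$. Up to monomials, every denominator in \eqref{eq:GHT} is a product of linear forms in weights of distinct degrees: these come from the factors $\CN(\bnu_a,\bnu_a)$, from \eqref{eq:J}, and from differences of eigenvalues of $x_0^+$. The lowest part of such a form is a monomial. So both sides lie in the closure of the ring of Laurent polynomials, and any degree-preserving monomial substitution may be applied to them. In particular, the $A_{a,b}$ may be given arbitrary values in $q_1^{\mathbb{Z}}q_2^{\mathbb{Z}}$. For $A_{a,b}=1$ both sums terminate.

\begin{corollary}\label{cor:critical}
Let $m=r$, let $\bu$ and $\bv$ be independent, and put
\[
 \sigma_b=\frac{v_b}{u_b},\qquad Z_b=-\sigma_b^{-1}+(1-q_3)\sum_{a<b}q_3^{b-a-1}\sigma_a^{-1}.
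\]
Then
\begin{equation}\label{eq:critical}
 \nabla(\bu)\,\E\Big[\frac1M\sum_b\sigma_bX_b\Big]\prod_b\CT_b[Z_b]\;\nabla(\bv)\,J_\bl(X|\bv)=W_\bl\big|_{w_{a,b}=v_b}.
\end{equation}
The right side is a finite sum, over the patterns in which the partition of weight $w_{a,b}$ is contained in the partition of weight $w_{a-1,b}$.
\end{corollary}

\begin{proof}
For $w_{a,b}=v_b$ we have $s_{b,a}=q_3^{a-b-1}\sigma_a$, and $\omega=\omega^\ast=0$. The coefficient \eqref{eq:wt} of $\sD$ contains Nekrasov factors with argument $w_{a-1,b}/w_{a,b}=1$, which by \eqref{eq:vanish} impose the stated inclusions. That of $\sD^\ast$ contains Nekrasov factors with argument $s_{b-1,a}/s_{b,a}=q_3$. They force each partition to be contained in the next one of its column, and the last one is empty. So $\Phi^\ast=\Gamma(\vac)$, and \eqref{eq:Gamma} gives the operator in \eqref{eq:critical}.
\end{proof}

For $\bu=\bv$, this is \cite[Proposition 4.8]{BCS}. For $\bl=\vac$, it reads
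\[
 \nabla(\bu)\,\E\Big[\frac1M\sum_b\sigma_bX_b\Big]=\E\Big[-\frac1M\sum_bu_b\sigma_bY_b\Big],
\]
which is \cite[Conjecture 3.1]{BCS} after a rescaling of the alphabets.

\subsection{Macdonald--Koornwinder duality}
We now take $\theta=1$. Let $\sD'$ be the diagram of height $m$ with outgoing weights $\bv$, whose row $c$ consists of
\[
 w'_{c,a}=u_a\,B_{a,a+1}\cdots B_{a,a+c}\qquad(0\leq c\leq m,\ 1\leq a\leq r-c).
\]
Its row $0$ is $\bu$, and it is convergent (Appendix~\ref{app:A}). For $m=r$ it is the diagram $\sD$ with $\bu$ and $\bv$ exchanged and the families $A$ and $C$ exchanged.

The vectors $W'_\bmu=\Phi^{\sD'}_\bmu\cdot1\in\hat\Lambda_m$ form a Whittaker family of type $(0,\zeta)$, with the roles of $\bu$ and $\bv$ reversed. This follows as in Proposition~\ref{prop:W}: all incoming weights of $\sD'$ are multiples of $z$, and $q_3^mw'_{m,a}=\zeta_a$. Let $F(\bl,\bmu)$ and $F'(\bmu,\bl)$ be the amplitudes of $W_\bl$ and $W'_\bmu$. Both $F(\vac,\vac)$ and $F'(\vac,\vac)$ equal $1$ plus terms of positive order.

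\begin{theorem}[Duality]\label{thm:duality}
For every $m$-tuple $\bl$ and every $r$-tuple $\bmu$,
\begin{equation}\label{eq:duality}
 \frac{F(\bl,\bmu)}{F(\vac,\vac)}=\frac{F'(\bmu,\bl)}{F'(\vac,\vac)} .
\end{equation}
\end{theorem}

\begin{proof}
Both sides solve \eqref{eq:system} with $(\kappa,\kappa')=(\zeta,0)$. By Lemma~\ref{lem:rigid}, it suffices to show that $F(\vac,\bmu)$ is proportional to $F'(\bmu,\vac)$ with a factor independent of $\bmu$.

For $1\leq c\leq m$, let the column $\sD_c$ keep only the weights $w_{a,a+c}$ of $\sD$. Give $\sD_1$ the outgoing weights $\bu$, and give $\sD_{c+1}$ the incoming weights of $\sD_c$. By \eqref{eq:incoming}, the first $r-c$ incoming weights of $\sD_c$ are $q_3^cw'_{c,a}$. The columns are convergent, and $\deg w_{a,a+c}=a+2c$, so Lemma~\ref{lem:glue} shows that $W_\vac$ is proportional to $\Phi^{\sD_1}_\vac\cdots\Phi^{\sD_m}_\vac\cdot1$.

The column $\sD_c$ involves only $X_1,\dots,X_{r-c+1}$, and it acts here on functions of $X_1,\dots,X_{r-c}$. It is the operator of Proposition~\ref{prop:limits}(i) with $w_0=v_c$. Summing in the same way as in the proof of Theorem~\ref{thm:GHT}, and comparing with \eqref{eq:F}, we find
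\[
 F(\vac,\bmu)\propto\sum_{\bmu_1,\dots,\bmu_{m-1}}\prod_{c=1}^mv_c^{|\bmu_{c-1}|-|\bmu_c|}\,\frac{\CN(\bmu_c,\bmu_{c-1})}{\CN(\bmu_c,\bmu_c)},\qquad\bmu_0=\bmu,\quad\bmu_m=\vac,
\]
where $\bmu_c$ has weights $q_3^cw'_{c,a}$. By \eqref{eq:reflect}, $\CN(\bmu_c,\bmu_{c-1})$ equals $\CN(\bmu_{c-1},\bmu_c)$ computed with the weights $w'$. The summand is then the coefficient \eqref{eq:wt} of $\sD'$, and the sum is $W'_\bmu|_{X=0}=F'(\bmu,\vac)$.
\end{proof}

\begin{remark}
The amplitudes are averages of evaluations of GMP. Let the superscript $R$ reverse the order of a tuple. In our normalization, the Cauchy identity of \cite[Section 3.2.2]{BCS} is
\[
 \E\Big[-\frac1M\sum_\alpha Y_\alpha Z_{r+1-\alpha}\Big]=\sum_\bmu\frac{q_3^{|\bmu|}}{\CN(\bmu,\bmu)}\,J_\bmu(X|\bu)\,J_{\bmu^R}(Z|\bu^R).
\]
For the diagram $\sD$ we have $\Gamma(\bnu)\cdot1=\E[-\sum_\alpha Y_\alpha(\xi_{\alpha-1}-\xi_\alpha)/M]$, and so
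\[
 F(\bl,\bmu)=\sum_{\bnu_1,\dots,\bnu_{r-1}}\wt(\bnu)\,J_{\bmu^R}\big(\xi_{r-1},\,\xi_{r-2}-\xi_{r-1},\dots,\xi_0-\xi_1\big|\bu^R\big).
\]
For $m=r=1$ this is $u^{|\lambda|}v^{|\mu|}P_\mu(\varepsilon_\lambda)/P_\mu(\varepsilon_\vac)$ with $\varepsilon_\lambda=\sum_iq_1^iq_2^{\lambda_i}$, and \eqref{eq:duality} is Macdonald's symmetry.
\end{remark}

\section{Discussion}\label{sec:discussion}
For $m=r$, Theorems~\ref{thm:GHT} and \ref{thm:duality} give three expressions for the same normalized amplitude, through $W_\bl$, $W'_\bmu$ and $\sV$. In them, the preferred direction is that of the legs carrying $\bl$, $\bmu$ and the vacuum, respectively. No restriction on the weights remains, except that we work with formal series and do not discuss analytic convergence.

One may ask what happens when the third set of legs is excited. The theorem determines this case, in the following sense. Let $m=r$ and $h\in\Lambda_r$. The series $\E[(1-q_3^{-1})z\xi_\bl^\vee]$ is invertible, so \eqref{eq:intertwine} expresses $\Phi^\sD_\bl\,x_k^+h$ through $\Phi^\sD_\bl h$ and the $\Phi^\sD_{\bl+\sq}h$. The incoming current is $-z$ times a current of levels $(r,0)$. Its modes generate $\Lambda_r$ from $1$, by \eqref{eq:Pieri} and \eqref{eq:nabla} and the simplicity of the spectrum of $x_0^+$. Hence the whole operator $\Phi^\sD_\bl$ can be computed from $\sV$.

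However, the direct analogue of \eqref{eq:GHT} is false. Take $r=1$, and let $\Phi^\ast_\sq$ be the operator \eqref{eq:Gamma} for $\sD^\ast$ with one box in the last row. Then
\[
 \nabla(u)\,\Phi^\ast_\sq\cdot1=1-\frac{v(1-M)}{M}\,p_1+\cdots,\qquad
 q_3v\,\Phi^\sD_\vac J_\sq=1-\frac{v(1-q_3M)}{M}\,p_1+\cdots,
\]
and these are not proportional. An identity with three excited sets of legs must therefore include a nontrivial twist. We expect it to be the twist that relates the Drinfeld coproducts for the two preferred directions, but we have not proved this.

\appendix
\section{Useful formulas and technical results}\label{app:A}
\subsection{Nekrasov factor}
For partitions $\lambda,\mu$ of weight $1$, we define
\[
 N_{\lambda,\mu}(z)=\E\Big[\frac{z(\xi_\lambda\xi_\mu^\vee-1)}{q_3M}\Big],\qquad
 \tN_{\lambda,\mu}(z)=N_{\lambda,\mu}(z)\prod_{\sq\in\lambda}(-z\chi_\sq/q_3)^{-1}.
\]
The following facts are standard, see \cite[Appendix A.1]{BCS}. The function $N_{\lambda,\mu}(z)$ is a polynomial of degree $|\lambda|+|\mu|$ with constant term $1$, and $N_{\lambda,\lambda}(1)\neq0$. Moreover,
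\begin{gather}
 \tN_{\lambda,\mu}(z)=\tN_{\mu,\lambda}(q_3/z),\label{eq:reflect}\\
 \tN_{\lambda,\mu}(1)=0\ \text{ unless }\mu\subseteq\lambda,\qquad \tN_{\lambda,\mu}(q_3)=0\ \text{ unless }\lambda\subseteq\mu,\label{eq:vanish}\\
 \frac{\CN(\bl+\sq,\bmu)}{\CN(\bl,\bmu)}=\CY_\bmu(\chi_\sq/q_3),\qquad \frac{\CN(\bl,\bmu+\sq)}{\CN(\bl,\bmu)}=\CY_\bl(\chi_\sq).\label{eq:var}
\end{gather}
Multiply the weights of the second argument by $t$. Adding a box to both arguments of $\CN(\bl,\bl)$ then gives the factor $\CY_\bl(t\chi_\sq)\,\CY_{\bl+\sq}(\chi_\sq/(q_3t))$. Letting $t\to1$, we obtain
\begin{equation}\label{eq:vardiag}
 \frac{\CN(\bl+\sq,\bl+\sq)}{\CN(\bl,\bl)}=-\frac{r^\ast_{\bl+\sq}(\sq)}{r_\bl(\sq)} .
\end{equation}
Let $\bnu$ have $d$ weights with product $\pi$, and let $\E'$ denote $\E$ divided by its value at empty partitions. The definition of $\tN$ and \eqref{eq:reflect} give
\begin{equation}\label{eq:contract}
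 \E'\Big[\frac{\xi_\bmu\xi_\bnu^\vee}{q_3M}\Big]=\CN(\bmu,\bnu)\prod_{\sq\in\bmu}\frac{(-\chi_\sq/q_3)^d}{\pi},\qquad
 \E'\Big[\frac{\xi_\bmu\xi_\bnu^\vee}{M}\Big]=\CN(\bnu,\bmu)\prod_{\sq\in\bmu}\frac{(-\chi_\sq)^d}{\pi}.
\end{equation}

\subsection{Convergence}
Write $x_+=\max(x,0)$. For independent weights $w,w'$,
\[
 \ord\tN_{\lambda,\mu}(w/w')=-|\lambda|\,(\deg w-\deg w')_+-|\mu|\,(\deg w'-\deg w)_+ .
\]
So $\ord\wt(\bnu)$ is a sum of contributions of boxes. A box of weight $w$ in a row $0<\alpha<n$ contributes
\begin{equation}\label{eq:cost}
 \deg\frac{u_{\alpha+1}(w)}{u_\alpha(w)}-\Sigma_{\alpha-1}+2\Sigma_\alpha-\Sigma_{\alpha+1},\qquad \Sigma_\beta=\sum_{w'\in\bw_\beta}(\deg w-\deg w')_+ .
\end{equation}
We check that this number is $1$ for every diagram of Section~\ref{sec:GHT}, so that all of them are convergent.

For $\sD$, $\sD^\ast$ and $\sD'$, the first term is $2$. Put $k=b-a$ for the weight $w_{a,b}$, $k=b-a+1$ for $s_{b,a}$, and $k=a$ for $w'_{c,a}$, which has degree $2a+c$. In each case $\Sigma_\alpha=(1+\theta)\binom k2$, and the two neighbouring sums are, in some order,
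\[
 (1+\theta)\binom{k+1}2-\theta k\qquad\text{and}\qquad(1+\theta)\binom{k-1}2+\theta(k-1).
\]
So \eqref{eq:cost} equals $2-(1+\theta)+\theta=1$.

In a column, $\Sigma_\alpha=\Sigma_{\alpha+1}=0$. For the weight $s_{b,a}$ of $\sD^\ast_a$ with $b>a$, the first term is $1+\theta$ and $\Sigma_{b-1}=\theta$. For $b=a$, the first term is $\deg B_{a,a+1}=1$ and $\Sigma_{a-1}=0$. For $\sD_c$, where $\theta=1$, the first term is $2$ and $\Sigma_{\alpha-1}=1$.

\section{Comparison of conventions}\label{app:B}
Let $\gamma=q_3^{1/2}$, and underline the weights of \cite{BCS}. Their alphabets are the $\bx^{(\alpha)}$ of Section~\ref{sec:GMP}, and their $\nabla(\bu)$ differs from ours by the sign $(-1)^{|\bl|}$ on $J_\bl$.

The Mukad\'e operator $\mathsf{T}^V[\underline{\bu},\underline{\bv},\underline w]$ of \cite[Appendix D]{BCS} is a sum over partitions $\nu_1,\dots,\nu_{n-1}$ of products of two AFS operators on each Fock space. It has vertical weights $\underline w_1=\underline w$ and $\underline w_{\alpha+1}=\underline w_\alpha\underline u_\alpha/\underline v_\alpha$. Put
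\[
 u_\alpha=\underline v_\alpha,\qquad \cu_\alpha=\gamma\,\underline u_\alpha,\qquad w_\alpha=\gamma^{-\alpha}\,\underline w_{\alpha+1}.
\]
Normal ordering produces \eqref{eq:Gamma} and the factors $N_{\nu_{\alpha-1},\nu_\alpha}(w_{\alpha-1}/w_\alpha)$. The inverse norm of the vertical state gives $\gamma^{|\nu_\alpha|}/\tN_{\nu_\alpha,\nu_\alpha}(1)$. Including this power of $\gamma$, the prefactors of the two AFS operators, and the passage from $N$ to $\tN$, each box $(i,j)$ of $\nu_\alpha$ carries
\[
 \gamma\cdot\frac1{\gamma\underline v_\alpha}\cdot\frac{-\gamma\underline u_{\alpha+1}}{q_1^{i-1}q_2^{j-1}}\cdot\frac{-q_1^{i-1}q_2^{j-1}\,\underline v_{\alpha+1}}{\gamma\,\underline u_{\alpha+1}}=\frac{u_{\alpha+1}}{u_\alpha}.
\]
Hence $\mathsf{T}^V=c^{-1}\Phi^\sD_\vac$ for the diagram of Theorem~\ref{thm:FOS}. By \cite[Theorem D.1 and the formula after it]{BCS}, the coefficient of $\tP_\bl(X|\underline\bv)$ in $\mathsf{T}^V\tP_\bmu(X|\underline\bu)$ is
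\[
 \frac{(\underline w/q_2)^{|\bl|-|\bmu|}\prod_{\alpha,\beta}\tN_{\lambda^{(\alpha)},\mu^{(\beta)}}(\gamma\underline v_\alpha/\underline u_\beta)}{\prod_{\alpha\geq\beta}\tN_{\lambda^{(\alpha)},\lambda^{(\beta)}}(\underline v_\alpha/\underline v_\beta)\prod_{\alpha<\beta}\tN_{\mu^{(\alpha)},\mu^{(\beta)}}(\underline u_\alpha/\underline u_\beta)} .
\]
With \eqref{eq:J} and \eqref{eq:reflect}, this is \eqref{eq:FOS}.

For $m=r$, the same normal ordering identifies $\Phi^\sD_\bl$ and $\Phi^\ast$ with the operators $\Phi_\bl^{(r,\boldsymbol n_{-1})}$ and $\Phi_\vac^{(r,\boldsymbol n_0)\ast}$ of \cite{BCS}, up to normalization. The internal weights are $\underline w_{r-a,b-a}=\gamma^aw_{a,b}$ for the first operator and $\underline w_{b,a}=\gamma^bs_{b,a}$ for the second. The locus $A_{a,b}=1$ corresponds to their critical values $\bw^{(II)}$ and $\bw^{(I)}$, respectively.

\end{document}
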